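\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremnonr}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bo}{\mathbf{o}}

\title{Four families generate all flexible bipyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bricard determined all flexible octahedra. For bipyramids with longer equators,
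a flexibility criterion and several constructions are known, but no description of all solutions.
We prove that every flexible $n$-gonal bipyramid, for every $n$, is obtained by Nelson's gluing
from members of four explicit families with at most ten equatorial vertices.
Two families are symmetric in a plane or in a line.
The other two are hexagonal and flex because of the Regge symmetry of tetrahedra;
in general they cannot be glued from octahedra.
The proof determines all integer relations among the dihedral angles at the varying edge
of tetrahedra whose other five edges are fixed.
We also prove that every immersed bipyramid is rigid,
and that the Strong Bellows Conjecture holds for bipyramids in hyperbolic space.
\end{abstract}

\section{Introduction}

Bricard~\cite{Bricard} found all flexible octahedra in 1897.
The octahedron is the first of the \emph{bipyramids}, or \emph{suspensions},
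in which two apexes $\T$ and $\B$ are joined to all vertices of a closed polygon, the \emph{equator}.
Connelly~\cite{Connelly75,Connelly78} translated the flexibility of a bipyramid
into conditions on points of elliptic curves.
He deduced that a flexible bipyramid has volume zero.
Hence embedded bipyramids are rigid, and so are immersed ones that bound an immersed $3$-manifold
(see also \cite[Section~2]{AC}).
His criterion tests a candidate, and it led to the hexagonal example of~\cite{AC},
but it does not tell what the solutions are.
Nelson introduced a way of gluing flexible octahedra~\cite{Nelson10},
described five types of flexible bipyramids with an even number of vertices,
and left open whether other basic types exist~\cite{Nelson14}.

Recently Gallet, Grasegger, Legersk\'y and Schicho~\cite{GGLS} sorted the motions
of pentagonal bipyramids by a Galois group, after an attempt at a full classification gave only partial results.
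They realized both possible groups by Nelson's gluing,
and turned one of their examples into a flexible embedded polyhedron with eight vertices.
This raises the question of how far gluing goes:
is there a finite list of pieces from which all flexible bipyramids are built?

A \emph{Nelson sum} is formed by letting several bipyramids flex with common apexes,
adding their equators, and cancelling segments that are traversed in opposite directions.
The first main result answers the question for all $n$
(see Definition~\ref{def:basic}, Theorem~\ref{thm:main} and Proposition~\ref{prop:need}).

\begin{theoremnonr}
A bipyramid flexes with varying $|\T\B|$ if and only if it is a Nelson sum of
plane-symmetric bipyramids with at most ten equatorial vertices,
line-symmetric hexagonal bipyramids, and Regge hexagonal bipyramids of two kinds.
Octahedra and symmetric bipyramids alone do not suffice.
\end{theoremnonr}

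All four families are defined by linear equations in the edge lengths.
In a Regge hexagon, opposite equatorial edges are equal,
and one of the sequences $|p_i\B|+|p_i\T|$ and $|p_i\B|-|p_i\T|$ has period three
while the other has period two.
The theorem says in particular that Bricard's third type and the example of~\cite{AC},
which have no visible symmetry, are glued from pieces that flex for these linear reasons.

The main step is Theorem~\ref{thm:relations}.
Consider tetrahedra in which only the edge $\T\B$ varies.
Every integer relation among their dihedral angles at $\T\B$ follows from
subdivision, congruence, and the symmetry of Ponzano and Regge~\cite{PR}.
Our analytic tool is Jacobi's separation of variables for straight lines in confocal coordinates.
The link between confocal quadrics and the Regge symmetry is explained
by Akopyan and Izmestiev~\cite{AI}, and our Proposition~\ref{prop:criterion}
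is Connelly's criterion written in these coordinates.

The second main result removes the extra hypothesis from Connelly's rigidity theorem
(see Theorem~\ref{thm:immersed}).

\begin{theoremnonr}
Every immersed bipyramid in $\R^3$ is rigid.
\end{theoremnonr}

The generation theorem also holds in hyperbolic space, and there every flexible bipyramid
is scissors congruent to zero (Corollary~\ref{cor:bellows}).
In $\R^3$ the constancy of the scissors class is known for all flexible polyhedra~\cite{GI};
its proof uses Sydler's theorem, whose hyperbolic analogue is open.

Our classification is by generators.
It does not list the irreducible families for a given~$n$,
it does not bound the number of summands, and we do not know whether ten can be lowered.
It makes no claim about polyhedra other than bipyramids.

Section~\ref{sec:basics} fixes the notation and introduces the four families.
Section~\ref{sec:angles} determines the relations among dihedral angles,
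and Section~\ref{sec:generation} proves the generation theorem.
Section~\ref{sec:applications} treats immersed and hyperbolic bipyramids.
A reader interested only in immersions can go there directly after Proposition~\ref{prop:criterion}.

\section{Basic definitions}
\label{sec:basics}

\subsection{Motions}
\label{sec:motions}

An \emph{$n$-gonal bipyramid} has vertices $\T,\B,p_1,\dots,p_n$ in $\R^3$
and faces $\T p_ip_{i+1}$ and $\B p_ip_{i+1}$, with indices modulo $n$.
The faces are non-degenerate triangles, and they may intersect.
A \emph{flex} is a continuous deformation through pairwise non-congruent bipyramids
with the same edge lengths. We write $x=|\T\B|$.

If $x$ is constant during a flex, each tetrahedron $\T\B p_ip_{i+1}$ moves rigidly.
Then either $\T=\B$, or at least two equatorial vertices lie on the line $\T\B$.
We call these flexes \emph{trivial}. From now on, \emph{flexible} means that $x$ varies.

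The two faces on the edge $p_ip_{i+1}$ allow $x$ to run over an interval $[m_i,M_i]$,
and they are coplanar exactly at its ends.
A flex passes through a value $x_0$ interior to all these intervals.
We fix such a value and regard all motions as germs at $x_0$.
We put $\T=(0,0,x/2)$ and $\B=(0,0,-x/2)$,
and use cylindrical coordinates $(r,\vartheta,z)$ about the line $\T\B$.

Along the edge $p_ip_{i+1}$ the longitude $\vartheta$ changes by $\varepsilon_i\theta_i(x)$.
Here $\varepsilon_i=\pm1$, and $\theta_i\in(0,\pi)$ is the dihedral angle
of $\T\B p_ip_{i+1}$ at $\T\B$.
A flexible bipyramid is thus a choice of edge lengths and signs
for which $\sum_i\varepsilon_i\theta_i(x)$ is a constant multiple of $2\pi$.

\subsection{Wedges and their symmetries}

The \emph{type} of a point $p$ is the pair
\[
 (\alpha,\beta)=\bigl(|p\B|+|p\T|,\ |p\B|-|p\T|\bigr).
\]
The types of points off the axis at $x=x_0$ form the set
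$\mathcal S=\{(\alpha,\beta):\alpha>x_0>|\beta|\}$.
For $\bv=(\alpha,\beta)$ we put $\bv^*=(\alpha,-\beta)$. A point of this type has
\begin{equation}\label{eq:rz}
 z=\frac{\alpha\beta}{2x},\qquad r^2=\frac{(\alpha^2-x^2)(x^2-\beta^2)}{4x^2}.
\end{equation}

\begin{definition}
A \emph{wedge} $a$ consists of an unordered pair of types in $\mathcal S$, its \emph{ends},
and a length $e_a$, such that at $x=x_0$ there is a non-flat tetrahedron $\T\B pq$
in which $p$ and $q$ have these types and $|pq|=e_a$.
Its \emph{angle} $\theta_a(x)$ is the dihedral angle at $\T\B$.
Its \emph{range} $(m,M)$ is the interval of those $x$ for which the non-flat tetrahedron exists.
\end{definition}

Wedges are the almost tetrahedra of~\cite{GGLS}, with their lengths prescribed.
Any two types, equal or not, are the ends of some wedge.
If the ends are $(\alpha,\beta)$ and $(\alpha',\beta')$, with distances $r$ and $r'$ from the axis,
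then \eqref{eq:rz} gives
\begin{equation}\label{eq:ivory}
 4e_a^2=\alpha^2+\alpha'^2+\beta^2+\beta'^2-2x^2
 -\frac{2\alpha\alpha'\beta\beta'}{x^2}-8rr'\cos\theta_a .
\end{equation}
Let $a^*$ have ends $(\alpha,-\beta)$ and $(\alpha',-\beta')$,
let $a^R$ have ends $(\alpha,\beta')$ and $(\alpha',\beta)$, and give both the length $e_a$.
By \eqref{eq:rz} and \eqref{eq:ivory}, they are wedges and
\begin{equation}\label{eq:sym}
 \theta_{a^*}=\theta_{a^R}=\theta_a .
\end{equation}
The wedge $a^*$ is $a$ with the apexes exchanged.
The passage from $a$ to $a^R$ is the \emph{Regge symmetry},
and the argument just given is Ivory's lemma, as in~\cite{AI}.

An interior point of the edge $pq$ divides $a$ into two wedges $a'$ and $a''$ of the same range,
with $\theta_a=\theta_{a'}+\theta_{a''}$.
Let $\mathcal W$ be the free abelian group on all wedges.
We call $a-a'-a''\in\mathcal W$ a \emph{cut},
and we extend $a\mapsto\theta_a$ to a homomorphism $\Theta$ on $\mathcal W$.

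\subsection{Nelson sums and the four families}

A \emph{moving point} is a germ of a continuous path $p(x)$ of constant type in $\mathcal S$.
A \emph{moving edge} $[p,q]$ is an ordered pair of moving points at constant distance
that are not coplanar with the apexes at $x_0$.
A \emph{chain} is an integer combination of moving edges, modulo the relations
$[q,p]=-[p,q]$ and $[p,p'']=[p,p']+[p',p'']$ when $p'(x)$ lies between $p(x)$ and $p''(x)$ for all $x$.

\begin{definition}
A bipyramid is a \emph{Nelson sum} of finitely many flexible bipyramids with apexes $\T,\B$
if its equator, as a chain, is the sum of their equators.
\end{definition}

Each summand may be rotated about the axis by an angle depending on $x$.
The Nelson construction of~\cite{GGLS} is the sum of the quadrilaterals $1230$ and $0345$,
where the vertices $5,0,1$ stay collinear.

\begin{definition}\label{def:basic}
Consider a $2k$-gonal bipyramid with types $(\alpha_i,\beta_i)$,
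equatorial lengths $e_i=|p_ip_{i+1}|$ and signs $\varepsilon_i$.
It is \emph{basic} if $e_{i+k}=e_i$ and $\varepsilon_{i+k}=-\varepsilon_i$ for all $i$,
and one of the following holds for all $i$:
\[
\begin{array}{llll}
 (\mathrm P) & 2\le k\le5, & \alpha_{i+k}=\alpha_i, & \beta_{i+k}=\beta_i;\\
 (\mathrm L) & k=3, & \alpha_{i+3}=\alpha_i, & \beta_{i+3}=-\beta_i;\\
 (\mathrm R_1) & k=3, & \alpha_{i+3}=\alpha_i, & \beta_{i+2}=\beta_i;\\
 (\mathrm R_2) & k=3, & \alpha_{i+2}=\alpha_i, & \beta_{i+3}=\beta_i.
\end{array}
\]
\end{definition}

If the $i$-th wedge is $a$, then the opposite wedge is $a$, $a^*$, $a^R$, $a^R$ in the four cases.
By \eqref{eq:sym} the signed angles cancel, so every basic bipyramid is flexible.
The first $k$ wedges can be chosen freely, subject to the conditions on their ends,
and so can their signs.
Family (P) is symmetric in a plane through the axis, and family (L) in a line perpendicular to it.
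We call the members of the last two families \emph{Regge hexagons}.

\section{Relations among dihedral angles}
\label{sec:angles}

Let $a$ be a wedge of range $(m,M)$, and put
\[
 Q(\xi)=(\xi^2-m^2)(\xi^2-M^2).
\]
Let $p$ run along the line through the edge of $a$, with arc length $s$.
The distances $t=|p\T|$ and $b=|p\B|$ are functions of $s$ that do not depend on $x$.
Put $\dd\tau=\dd s/(2tb)$.
The \emph{measure} $\mu_a$ of $a$ is the image of $\dd\tau$ on the edge under $\alpha^2$,
minus its image under $\beta^2$.
It is a compactly supported signed measure on $\R$ of total mass zero.

\begin{lemma}\label{lem:integral}
Along the line we have $\alpha\ge M$, $|\beta|\le m$, and
\begin{equation}\label{eq:jacobi}
 (\dd\alpha/\dd\tau)^2=Q(\alpha),\qquad (\dd\beta/\dd\tau)^2=Q(\beta).
\end{equation}
For $m<x<M$,
\begin{gather}
 2x\,rr'\sin\theta_a=e_a\sqrt{-Q(x)},\label{eq:sine}\\
 e_a=\frac12\int y\,\dd\mu_a(y),\qquad
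 \theta_a(x)=x\sqrt{-Q(x)}\int\frac{\dd\mu_a(y)}{y-x^2}.\label{eq:integral}
\end{gather}
\end{lemma}
\begin{proof}
Define $\psi_\T,\psi_\B\in(0,\pi)$ by $\dd t/\dd s=\cos\psi_\T$ and $\dd b/\dd s=\cos\psi_\B$.
The law of cosines in the two flat poses reads
\begin{equation}\label{eq:cosines}
 m^2=t^2+b^2-2tb\cos(\psi_\T-\psi_\B),\qquad M^2=t^2+b^2-2tb\cos(\psi_\T+\psi_\B).
\end{equation}
This gives the two inequalities. It also gives
$Q(\alpha)=4t^2b^2(\cos\psi_\B+\cos\psi_\T)^2$ and $Q(\beta)=4t^2b^2(\cos\psi_\B-\cos\psi_\T)^2$,
which is \eqref{eq:jacobi}.

Let $h_\T$ and $h_\B$ be the distances from the apexes to the line,
and let $\varphi$ be the dihedral angle at the line.
Then $x^2-m^2=2h_\T h_\B(1-\cos\varphi)$ and $M^2-x^2=2h_\T h_\B(1+\cos\varphi)$.
Six times the volume of the tetrahedron equals both $e_ah_\T h_\B\sin\varphi$
and $x\,rr'\sin\theta_a$. This proves \eqref{eq:sine}.

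Applied to short pieces of the edge, \eqref{eq:sine} gives $2xr^2|\dd\vartheta|=\sqrt{-Q(x)}\,\dd s$.
Since $\dd s=\frac12(\alpha^2-\beta^2)\,\dd\tau$, we obtain from \eqref{eq:rz}
\begin{equation}\label{eq:dtheta}
 |\dd\vartheta|=x\sqrt{-Q(x)}\,\Bigl(\frac1{\alpha^2-x^2}-\frac1{\beta^2-x^2}\Bigr)\dd\tau .
\end{equation}
Integrating $\dd s$ and $|\dd\vartheta|$ over the edge yields \eqref{eq:integral}.
\end{proof}

\begin{proposition}\label{prop:criterion}
For $c=\sum n_a\,a\in\mathcal W$ the following are equivalent:
\begin{enumerate}
\item $\Theta(c)$ is constant;
\item for every range $E$, the sum $\mu_E$ of the measures $n_a\mu_a$ over the wedges of range $E$ is zero;
\item $\Theta(c)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:integral}, it suffices to prove that 1 implies 2.
Put $X=x^2$, and for $E=(m,M)$ put $Y_E=\sqrt{X(X-m^2)(M^2-X)}$.
If $a$ has range $E$, then \eqref{eq:ivory} and \eqref{eq:sine} show that
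$Y_E\cot\theta_a\in\R(X)$. Hence $\dd\theta_a/\dd X\in Y_E\,\R(X)$.
The polynomials $Y_E^2$ are pairwise distinct modulo squares,
so the $Y_E$ are linearly independent over $\R(X)$.
Therefore the contribution of each range to $\Theta(c)$ is constant.

This contribution is $Y_EG_E$, where $G_E(X)=\int(y-X)^{-1}\dd\mu_E(y)$.
So $Y_E^2G_E^2$ is constant on the connected set $\mathbb C\setminus\operatorname{supp}\mu_E$.
As $\mu_E$ has mass zero, $G_E=O(X^{-2})$ at infinity, and the constant is zero.
Thus $G_E=0$, all moments of $\mu_E$ vanish, and $\mu_E=0$.
\end{proof}

In particular, $a$, $a^*$ and $a^R$ have the same range and the same measure.
The next result says that there are no further reasons for cancellation.

\begin{theorem}\label{thm:relations}
The kernel of $\Theta$ is generated by the cuts and the elements $a-a^*$ and $a-a^R$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:criterion} we may fix a range $(m,M)$.
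Let $\mathcal G$ be the group generated by the wedges of this range, modulo the listed elements.
We must show that an element of $\mathcal G$ with zero measure is zero.

Suppose first that $m=0$. Then the apexes have the same foot on the line
and the same distance $M/2$ from it.
After cutting at the foot, a wedge is determined by the interval that $\alpha$ sweeps,
and subdividing this interval is a cut.
The measure records how often, with signs, almost every value of $\alpha$ is swept.
The claim follows. From now on let $m>0$.

\emph{Step 1: wedges are diagonals of squares.}
Introduce the coordinates
\[
 u=\int_M^\alpha\frac{\dd\xi}{\sqrt{Q(\xi)}}\in[0,K),\qquad
 v=\int_0^\beta\frac{\dd\xi}{\sqrt{Q(\xi)}}\in[-K',K'].
\]
The functions $\alpha$ and $\beta$ are analytic on the line, and $\alpha\to\infty$ in both directions.
Also $\beta$ is not constant.
Otherwise $\psi_\T=\psi_\B$, so both $b-t$ and $b/t=h_\B/h_\T$ would be constant,
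which forces $b=t$ and $m=0$.
By \eqref{eq:jacobi}, $u$ and $v$ therefore move with unit speed in $\tau$,
and they turn only at isolated points where $u=0$ or $v=\pm K'$.
Cut at these points and at the zeros of $v$, and apply $*$ where $v\le0$.
We see that $\mathcal G$ is generated by wedges that trace a diagonal
of a square in $[0,K)\times[0,K']$.

Conversely, consider such a square. Its centre has $0<\beta<m<M<\alpha$.
There \eqref{eq:cosines} can be solved with $0<|\psi_\T-\psi_\B|<\psi_\T+\psi_\B<\pi$,
and with either sign of $\psi_\T-\psi_\B$.
The two solutions give lines of range $(m,M)$ on which $\dd v/\dd u$ has opposite signs.
So both diagonals are traced by wedges.
By \eqref{eq:integral} these wedges are unique and have equal lengths.
They are therefore related by the Regge symmetry.

We write $[I,J]$ or $[u,v;h]$ for their common class in $\mathcal G$,
where $I=[u,u+h]$ and $J=[v,v+h]$. Cutting the two diagonals gives
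\begin{align}
 [u,v;h+k]&=[u,v;h]+[u+h,v+h;k],\label{eq:cut1}\\
 [u,v;h+k]&=[u,v+k;h]+[u+h,v;k].\label{eq:cut2}
\end{align}

\emph{Step 2: an exchange rule.} We claim that, for intervals of equal length,
\begin{equation}\label{eq:exchange}
 [I,J]+[I',J']=[I,J']+[I',J].
\end{equation}
Fix $v$. Put $f_h(u)=[u,v;h]$ and $\Delta_hf(u)=f(u+h)-f(u)$.
Compute $[u+h,v+h;k]$ once from \eqref{eq:cut1},
and once from \eqref{eq:cut2} at $u+h$ with $h$ and $k$ exchanged. This gives
\[
 f_{h+k}(u)-f_h(u)=f_{h+k}(u+h)-f_h(u+h+k).
\]
Hence $\Delta_hf_l(u)=\Delta_lf_h(u)$ whenever $u+h+l<K$ and $v+\max(h,l)\le K'$.

Now let $v+h+k\le K'$. By \eqref{eq:cut2}, for $0\le u<K-h-k$ we have
\[
 D(u):=[u,v+k;h]-[u,v;h]=f_{h+k}(u)-f_k(u+h)-f_h(u).
\]
If $0<\eta\le h+k$ and $u+\eta<K-h-k$, then
\[
 \Delta_\eta D(u)=\Delta_{h+k}f_\eta(u)-\Delta_kf_\eta(u+h)-\Delta_hf_\eta(u)=0 .
\]
So $D$ is constant. This proves \eqref{eq:exchange} when $J'$ is a sufficiently small shift of $J$,
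where the bound depends only on $I$ and $I'$.
The general case follows by adding up small shifts.

\emph{Step 3: a common subdivision.}
Let $\sum_in_i[I_i,J_i]$ have zero measure.
Then $\sum n_i\mathbf 1_{I_i}$ and $\sum n_i\mathbf 1_{J_i}$ vanish almost everywhere.
Consider the gaps between consecutive endpoints of the $I_i$, and those of the $J_i$.
By Lemma~\ref{lem:basis}, we can divide all gaps, once and for all, into \emph{bricks}
whose lengths belong to a $\Q$-linearly independent set.
Since $|I_i|=|J_i|$, these two intervals contain equally many bricks of each length.

We claim that $[I_i,J_i]=\sum[I',J']$, summed over a length-preserving matching
of the bricks $I'$ of $I_i$ with the bricks $J'$ of $J_i$.
By \eqref{eq:exchange} such a sum does not depend on the matching.
By \eqref{eq:cut1} the claim holds if the lengths occur in $J_i$ in the same order as in $I_i$.
It remains to check that the sum is unchanged when two neighbouring pieces of $J_i$,
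of lengths $h$ and $k$, change places. This is the identity
\[
 [u,v;h]+[u',v+h;k]=[u,v+k;h]+[u',v;k].
\]
It holds for $u'=u+h$ by \eqref{eq:cut1} and \eqref{eq:cut2},
and then for all $u,u'$ by \eqref{eq:exchange}.

Finally, choose reference bricks $I^0$ and $J^0$ of each length.
By \eqref{eq:exchange}, $[I',J']=[I',J^0]+[I^0,J']-[I^0,J^0]$.
Every brick occurs with total coefficient zero, so $\sum n_i[I_i,J_i]=0$.
\end{proof}

\section{Generating all motions}
\label{sec:generation}

Theorem~\ref{thm:relations} concerns unordered collections of wedges,
whereas an equator is a closed polygon. Two issues remain:
the wedges must be grouped into short closed polygons, and their order must be dealt with.

Define $\partial\colon\mathcal W\to\F_2[\mathcal S]$ by sending a wedge to the sum of its ends.
The \emph{content} of a bipyramid with wedges $a_i$ is $\sum\varepsilon_ia_i\in\mathcal W$.
For a flexible bipyramid it lies in $\ker\Theta\cap\ker\partial$, by Proposition~\ref{prop:criterion}.
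We fix a type $\bo=(\alpha_0,0)\in\mathcal S$.

\begin{lemma}\label{lem:hexagons}
The group $\ker\Theta\cap\ker\partial$ is generated by the cuts
and the contents of the basic hexagons in the families $(\mathrm L)$, $(\mathrm R_1)$, $(\mathrm R_2)$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the subgroup that they generate.
We construct a homomorphism $\Psi\colon\F_2[\mathcal S]\to\mathcal W/\mathcal N$
such that $\Psi(\partial g)$ is the class of $g$ for every generator $g$ in Theorem~\ref{thm:relations}.
This proves the lemma. For cuts there is nothing to check.

A Regge hexagon has content $\sum_{i=1}^3\varepsilon_i(a_i-a_i^R)$.
Compare two such hexagons that differ only in the length of $a_1$ and the sign $\varepsilon_1$.
We find that the class of $\pm(a-a^R)$ depends only on the ends $(\alpha,\beta)$ and $(\alpha',\beta')$ of $a$.
Call it $R(\alpha,\alpha';\beta,\beta')$.
It satisfies $2R=0$, it is symmetric in each pair of arguments,
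and it vanishes if $\alpha=\alpha'$ or $\beta=\beta'$.
Family $(\mathrm R_1)$ gives
\[
 R(\alpha_1,\alpha_2;\beta,\beta')+R(\alpha_2,\alpha_3;\beta,\beta')+R(\alpha_3,\alpha_1;\beta,\beta')=0,
\]
and family $(\mathrm R_2)$ gives the same relation in the second pair.
With $\rho(\alpha,\beta)=R(\alpha,\alpha_0;\beta,0)$ it follows that
\begin{equation}\label{eq:rect}
 R(\alpha,\alpha';\beta,\beta')=\rho(\alpha,\beta)+\rho(\alpha,\beta')+\rho(\alpha',\beta)+\rho(\alpha',\beta').
\end{equation}

In the same way, family (L) shows that the class $S(\bv,\bw)$ of $\pm(a-a^*)$
depends only on the ends $\bv,\bw$ of $a$, and that $2S=0$.
Put $\sigma(\bv)=S(\bo,\bv)$. Then $\sigma(\bv^*)=\sigma(\bv)$, and $\sigma(\bv)=0$ if $\bv=\bv^*$.
A hexagon with types $\bo,\bv,\bw,\bo,\bv^*,\bw^*$ gives $S(\bv,\bw)=\sigma(\bv)+\sigma(\bw)$.
A wedge with ends $\bv=(\alpha,\beta)$ and $(\alpha_0,-\beta)$ satisfies $a^*=a^R$.
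Since $\rho(\alpha_0,\cdot)=0$, this yields
\begin{equation}\label{eq:swap}
 \sigma(\bv)+\sigma(\alpha_0,\beta)=\rho(\bv)+\rho(\bv^*).
\end{equation}

Define $\Psi(\alpha,\beta)=\rho(\alpha,\beta)+\sigma(\alpha_0,\beta)$ for $\beta>0$,
and $\Psi(\alpha,\beta)=\rho(\alpha,\beta)$ for $\beta\le0$.
In $\Psi(\partial(a-a^R))$ the terms involving $\sigma$ cancel in pairs,
so \eqref{eq:rect} gives the class of $a-a^R$.
By \eqref{eq:swap}, $\Psi(\bv)+\Psi(\bv^*)=\sigma(\bv)$ for every $\bv$.
Hence $\Psi(\partial(a-a^*))=\sigma(\bv)+\sigma(\bw)$, which is the class of $a-a^*$.
\end{proof}

A \emph{step} is a wedge with an ordering of its ends and a sign.
Its \emph{inverse} has the opposite ordering and the opposite sign.
The steps are the oriented edges of a connected graph $\Gamma$ with vertex set $\mathcal S$.
The content of a walk in $\Gamma$ is the sum of its signed wedges.
Given a moving point of the initial type, a walk \emph{lifts} to a unique path of moving edges.
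The lift of a closed walk is closed if its content lies in $\ker\Theta$.

For a walk $\gamma$, let $\bar\gamma$ be the same walk with all signs reversed.
If $\gamma$ is closed and has $k$ steps, then $\gamma\bar\gamma$ lifts to an equator of family (P)
for $2\le k\le5$, and it is a step followed by its inverse for $k=1$.
Let $\Pi$ be the quotient of $\pi_1(\Gamma,\bo)$ by the relations $\gamma\bar\gamma=1$,
where $\gamma$ runs over the closed walks at $\bo$ with at most five steps.

\begin{lemma}\label{lem:order}
The content defines an injective homomorphism $\Pi\to\mathcal W$.
\end{lemma}
\begin{proof}
The relations have content zero, so the homomorphism is well defined.
They are preserved by the bar, which is therefore an automorphism of $\Pi$.
It inverts every element represented by a walk with at most five steps.
Note that if an automorphism inverts $g$, $h$ and $gh$, then $g$ and $h$ commute.

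For each $\bv\ne\bo$ choose a step $\lambda_\bv$ from $\bo$ to $\bv$, and let $\lambda_\bo$ be empty.
The group $\Pi$ is generated by the elements $\lambda_\bv s\lambda_\bw^{-1}$,
where $s$ is a step from $\bv$ to $\bw$.
Let $g_1,g_2,g_3$ be the generators of three consecutive steps.
The elements $g_i$, $g_1g_2$, $g_2g_3$ and $g_1g_2g_3$ are all represented by walks with at most five steps.
So $g_3$ commutes with $g_2$ and with $g_1g_2$, and hence with $g_1$.
Any two steps can be joined by a third one.
Thus $\Pi$ is abelian, and the bar acts on it by inversion.

So $\Pi$ is a quotient of the group of integer $1$-cycles of $\Gamma$.
A wedge $a$ with equal ends gives one edge of $\Gamma$, of content $\pm a$.
A wedge $a$ with distinct ends gives two parallel edges $s_a$ and $\bar s_a$, of contents $a$ and $-a$.
A cycle of content zero therefore has the form $y+\bar y$ with $y=\sum n_as_a$.
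The chains $y$ and $\bar y$ have the same boundary, so $y$ is a cycle.
Then $y+\bar y$ is trivial in $\Pi$.
\end{proof}

\begin{theorem}\label{thm:main}
A bipyramid is flexible if and only if it is a Nelson sum of basic bipyramids.
\end{theorem}
\begin{proof}
The equator of a Nelson sum consists of moving edges, so the sum is flexible.
Conversely, the equator of a flexible bipyramid is the lift of a closed walk $w$.
By Lemma~\ref{lem:hexagons}, its content is a sum of contents of closed walks $w_1,\dots,w_l$,
each of which describes a basic hexagon or three collinear points.
Conjugate all these walks to the base point $\bo$.
By Lemma~\ref{lem:order}, $w=w_1\cdots w_l$ in $\Pi$.

Hence, up to inserting and deleting a step followed by its inverse,
$w$ is a product of conjugates of the $w_j$ and of walks $(\gamma\bar\gamma)^{\pm1}$.
Lift this product. Insertions and deletions do not change the resulting chain.
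Every factor has a closed lift, so its conjugating path is traversed twice and cancels.
Collinear triples contribute the zero chain.
What remains is a sum of basic equators.
\end{proof}

We now show that the Regge symmetry cannot be avoided.

\begin{proposition}\label{prop:need}
There is a Regge hexagon that is not a Nelson sum of flexible bipyramids of the following kinds:
\begin{enumerate}
\item those whose wedges all have the same range;
\item those whose wedges split into pairs of the form $a,a$ or $a,a^*$;
\item octahedra.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a range $E$. Send a moving edge of range $E$ to the formal sum, modulo $2$,
of the pairs $(\alpha,|\beta|)$ of its two ends, and send all other moving edges to zero.
This defines an additive map $\partial_E$ on chains.
It vanishes on equators of the first two kinds.

Consider a flexible octahedron with more than one range.
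By Proposition~\ref{prop:criterion}, its wedges form two pairs,
and the wedges in a pair have equal ranges and equal measures.
By \eqref{eq:integral} and \eqref{eq:sine} they have the same function $rr'$.
By \eqref{eq:rz} they then have the same multisets $\{\alpha,\alpha'\}$ and $\{|\beta|,|\beta'|\}$.
If the paired edges are adjacent, say $p_1p_2$ and $p_2p_3$,
then $p_1$ and $p_3$ have the same $(\alpha,|\beta|)$.
If they are opposite, the two pairs together force the same conclusion
for $p_1,p_3$ and for $p_2,p_4$. In both cases $\partial_E$ vanishes.

Now take $x_0=6$, all $e_i=4$, and the types
\[
 (10,0),\ (12,2),\ (14,0),\ (10,2),\ (12,0),\ (14,2).
\]
This is a hexagon of family $(\mathrm R_1)$.
By \eqref{eq:ivory} and \eqref{eq:sine}, its first three wedges have
$-Q(6)=1692$, $2556$ and $5351/4$, so their ranges are distinct.
For the range $E$ of the first wedge, the value of $\partial_E$ is
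$(10,0)+(12,2)+(10,2)+(12,0)\ne0$.
\end{proof}

The first kind includes all bipyramids with flat poses at both ends of their motion,
such as the example of~\cite{AC}.
The second includes the families (P) and (L) with equators of any length.

\section{Immersed and hyperbolic bipyramids}
\label{sec:applications}

\subsection{Immersed bipyramids}

A polyhedron is \emph{immersed} if the star of every vertex is embedded.

\begin{theorem}\label{thm:immersed}
An immersed bipyramid in $\R^3$ has no flex.
\end{theorem}
\begin{proof}
We first exclude trivial flexes. If $\T=\B$, adjacent faces coincide.
If an equatorial vertex lies on the axis outside the segment $\T\B$, its edges to the apexes overlap.
If two of them lie inside the segment, their edges to $\T$ overlap.
Since being immersed is an open condition, we may therefore assume
that the bipyramid is flexible and immersed at a value $x=x_0$ as in Section~\ref{sec:motions}.

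For $p$ on the equator put
\[
 c_\T=\cos\angle p\T\B=\frac{x^2-\alpha\beta}{x(\alpha-\beta)},\qquad
 c_\B=\cos\angle p\B\T=\frac{x^2+\alpha\beta}{x(\alpha+\beta)}.
\]
By \eqref{eq:dtheta}, along the $i$-th edge we have
\[
 (c_\T+c_\B)\,\dd\vartheta=\varepsilon_i\sqrt{-Q(x)}\,\frac{2\alpha}{\alpha^2-x^2}\,\dd\tau .
\]
The right-hand side does not involve $\beta$. So Proposition~\ref{prop:criterion} gives
\begin{equation}\label{eq:areas}
 \oint\dd\vartheta=0,\qquad \oint c_\T\,\dd\vartheta+\oint c_\B\,\dd\vartheta=0 .
\end{equation}
By the first equation, $\vartheta$ can be chosen as a real function on the equator.
The closed plane curves $(\vartheta,c_\T)$ and $(\vartheta,c_\B)$ are simple,
because the stars of $\T$ and $\B$ are embedded.
By the second equation they have opposite orientations.

Let $p$ be a vertex at which $\vartheta$ is minimal, and let $q,q'$ be its neighbours.
At $p$ each curve has two arcs that leave to the right, and its interior lies between them.
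Its orientation is thus determined by which arc is on top.
So the two curves order these arcs in opposite ways.
Take a half-plane bounded by the axis, with longitude slightly larger than that of $p$.
It meets $pq$ and $pq'$ in points $y$ and $y'$.
After exchanging $q$ and $q'$ if necessary,
\[
 \angle y\T\B<\angle y'\T\B,\qquad \angle y\B\T>\angle y'\B\T .
\]
Then the segments $\T y$ and $\B y'$ cross.
They lie in the faces $\T pq$ and $\B pq'$, which in an embedded star would meet only in $p$.
This is a contradiction.
\end{proof}

\subsection{Hyperbolic bipyramids}

The definitions of Section~\ref{sec:basics} make sense in hyperbolic space $\mathbb H^3$.

\begin{theorem}\label{thm:hyperbolic}
Proposition~\ref{prop:criterion} and Theorems~\ref{thm:relations} and~\ref{thm:main} hold in $\mathbb H^3$.
\end{theorem}
\begin{proof}
Only the formulas change. Put $X=\cosh x$,
and let $r$ be the hyperbolic sine of the distance to the axis.
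In the hyperboloid model, a point of type $(\alpha,\beta)$ is
\[
 \Bigl(\frac{\cosh\frac\alpha2\cosh\frac\beta2}{\cosh\frac x2},\
 \frac{\sinh\frac\alpha2\sinh\frac\beta2}{\sinh\frac x2},\ r\cos\vartheta,\ r\sin\vartheta\Bigr),
 \qquad r^2=\frac{(\cosh\alpha-X)(X-\cosh\beta)}{X^2-1}.
\]
The Minkowski product of two such points replaces \eqref{eq:ivory}.
It gives \eqref{eq:sym} and shows that $rr'\cos\theta_a\in\R(X)$. Put
\[
 Q(\xi)=(\cosh\xi-\cosh m)(\cosh\xi-\cosh M),\qquad \dd\tau=\frac{\dd s}{\sinh t\,\sinh b},
\]
and define $\mu_a$ using $\cosh\alpha$ and $\cosh\beta$ in place of $\alpha^2$ and $\beta^2$.
The hyperbolic law of cosines replaces \eqref{eq:cosines} and gives \eqref{eq:jacobi}.
Computing the determinant of the four vertices in two ways gives
$\sinh x\cdot rr'\sin\theta_a=\sinh e_a\sqrt{-Q(x)}$. As before, it follows that
\[
 e_a=\frac12\int y\,\dd\mu_a(y),\qquad
 \theta_a=\frac12\sinh x\,\sqrt{-Q(x)}\int\frac{\dd\mu_a(y)}{y-X}.
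\]
In the proof of Proposition~\ref{prop:criterion}, take $Y_E^2=(X^2-1)(X-\cosh m)(\cosh M-X)$.
The constant $Y_E^2G_E^2$ vanishes by evaluation at $X=-1$, which lies outside the support of $\mu_E$.
In Step~1 of Theorem~\ref{thm:relations}, replace $b/t=h_\B/h_\T$
by $\sinh b/\sinh t=\sinh h_\B/\sinh h_\T$.
The remaining arguments are unchanged.
\end{proof}

Let $\mathcal P(\mathbb H^3)$ be the abelian group generated by compact polyhedra,
modulo dissection and isometry.
The \emph{scissors class} of a bipyramid is $\sum\varepsilon_i[\T\B p_ip_{i+1}]\in\mathcal P(\mathbb H^3)$.
The Strong Bellows Conjecture asserts that the scissors class of a polyhedron is constant during a flex.

\begin{corollary}\label{cor:bellows}
A flexible bipyramid in $\mathbb H^3$ has scissors class zero throughout its flex.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:hyperbolic}, the signed wedges of each range add up to a combination of cuts
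and of elements $a-a^*$ and $a-a^R$ of that range.
Let $x$ be any value taken during the flex.
If $x$ is an end of this range, all its tetrahedra are flat and contribute nothing.
Otherwise, cuts and the elements $a-a^*$ vanish in $\mathcal P(\mathbb H^3)$ by definition.
Mohanty~\cite{Mohanty} proved that hyperbolic tetrahedra whose dihedral angles
are related by a Regge symmetry are scissors congruent.
By \cite[Theorem~1.1]{AI}, the dihedral angles of $a$ and $a^R$ are so related.
Hence the elements $a-a^R$ vanish too.
\end{proof}

\appendix
\section{A lemma on lengths}

The following fact is standard in the theory of dissections.

\begin{lemma}\label{lem:basis}
Given finitely many positive real numbers, there are $\Q$-linearly independent positive numbers
of which each given number is a combination with non-negative integer coefficients.
\end{lemma}
\begin{proof}
Let $V\subset\R$ be their span over $\Q$.
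The inclusion $\iota\colon V\to\R$ is a real linear form that is positive on the given numbers.
Choose a basis of rational linear forms, close enough to $\iota$ to be positive on these numbers,
and such that $\iota$ lies in the interior of the cone that they span.
The dual basis of $V$ consists of positive numbers,
and the given numbers have positive rational coordinates in it.
Divide this basis by a common denominator of the coordinates.
\end{proof}

\end{document}
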